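\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\SCVF}{\mathrm{SCVF}}
\newcommand{\SCVH}{\mathrm{SCVH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\VF}{\mathbf{VF}}
\newcommand{\vg}{\mathbf{\Gamma}}
\newcommand{\rf}{\mathbf{k}}
\newcommand{\latt}{\mathbf{S}}
\newcommand{\tor}{\mathbf{T}}

\title{Imaginaries and balls in separably closed valued fields}
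\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, separably closed valued fields, Hasse derivations,
elimination of imaginaries}
\subjclass[2020]{Primary: 03C60; Secondary: 12J20, 03C45, 03C10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hils, Kamensky and Rideau that the
geometric sorts code all definable sets in a separably closed valued field of
finite imperfection degree. One argument covers both the language with
$\lambda$-functions and the language with commuting Hasse derivations. After
prolongation, a definable set is determined by finitely many closed sets. Each
of these is determined by the family of balls that meet it, and this family is
definable in the algebraic closure.
\end{abstract}

\maketitle

\section{Introduction}

Much of the recent model theory of valued fields rests on the work of Haskell,
Hrushovski and Macpherson \cite{HHM} on the theory $\ACVF$ of algebraically
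closed non-trivially valued fields. In this theory, the quotient of a definable
set by a definable equivalence relation need not embed definably in a power of
the field. They proved that it does embed in a product of \emph{geometric
sorts}, which are built from the field, the lattices over its valuation ring,
and the reductions of these lattices. One says that $\ACVF$ \emph{eliminates
imaginaries} in these sorts. The same sorts were later shown to suffice for real
closed valued fields \cite{Mel}, for $p$-adic fields \cite{HMR} and for
existentially closed contractive valued differential fields \cite{Rid}.

Hils, Kamensky and Rideau \cite{HKR} added to this list the separably closed
non-trivially valued fields of characteristic $p>0$ and finite imperfection
degree $e\geq1$. They consider two theories. In $\SCVF_{p,e}$, a $p$-basis and
its $\lambda$-functions are named. In $\SCVH_{p,e}$, the field only carries $e$
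commuting Hasse derivations. The purpose of this paper is to give a short proof
of their theorem, in both forms.

\begin{theoremA}[Theorem~\ref{T:EI}]
The theories $\SCVF_{p,e}$ and $\SCVH_{p,e}$ eliminate imaginaries in the
geometric sorts.
\end{theoremA}

There are two proofs in \cite{HKR}. The first applies to $\SCVF_{p,e}$ only. It
is an induction on the Zariski dimension, and depends on Hong's density theorem
for semi-algebraic sets, which is proved there using \'etale coordinates and the
implicit function theorem. The second applies to $\SCVH_{p,e}$ and is much
longer. It goes through quantifier elimination for dense pairs of valued fields,
the density of definable types, and a theorem on definable types in expansions
of NIP theories. Both proofs give weak codes first, and are completed by coding
finite sets.

\medskip

None of these steps is needed here. Let $K$ be a model of either theory and let
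$L$ be its algebraic closure. Given a definable set $W\subseteq K^N$, we do not
try to approximate $W$ by a set definable in $L$. We consider instead the family
of balls in $L^N$ that meet $W$. This family determines the closure of $W$.
Moreover, whether a ball meets $W$ is a locally constant condition on its centre
and radius. It can therefore be tested on $p^m$-th powers, which are dense in
$L$ and on which the $\lambda$-functions are trivial up to level $m$. It follows
that the family is definable in $L$ (Proposition~\ref{P:balls}), so that it has
a code in the geometric sorts. Finally, a suitable prolongation of any definable
set is a Boolean combination of relatively closed sets, and such a set can be
recovered from the closures of its iterated frontiers.

Besides elimination of imaginaries in $\ACVF$, we quote two results, both older
than \cite{HKR}: Hong's quantifier elimination in the one-sorted language, and
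Ziegler's result on canonical $p$-bases. They are stated as
Facts~\ref{F:QE} and~\ref{F:canonical}. No result of \cite{HKR} is used. We do
not address the results of that paper on definable and invariant types or on
metastability.

\medskip

Several ingredients have antecedents. Passing to the closure and the frontier of
a set is a step in the first proof in \cite{HKR}. For fields with a generic
derivation, elimination of imaginaries was derived from the description of
definable open sets by Point \cite{Poi}, and an argument of Tressl does this
using closures of prolongations and dimension; see \cite{FK} and \cite{CP}. The
lemma on iterated frontiers is classical and goes back to Hausdorff; see
\cite{DM} and \cite{Jun} for its use in model theory. Proposition~\ref{P:balls}
is in substance a case of the description of the structure induced on the
imaginary geometric sorts in \cite[Section~2]{HKR}. That description is deduced
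there from quantifier elimination in the geometric language, whose proof uses
the density of the largest perfect subfield. Our contribution is the direct
proof of this case, and the observation that it suffices to code every definable
set.

The paper is organized as follows. Section~\ref{S:prelim} fixes the setting and
recalls, with proofs, some standard lemmas on separably closed valued fields.
Section~\ref{S:balls} contains the proof of Theorem~A.

\section{Preliminaries}\label{S:prelim}

We fix a prime $p$ and an integer $e\geq1$. The letter $q$ always denotes a
power of $p$. For a field $K$ of characteristic $p$, we write $K_q$ for the
subfield of $q$-th powers, and keep $K^n$ for the Cartesian power. Definable
sets may involve parameters, unless they are called $\emptyset$-definable.

\subsection{Imaginaries}

A finite tuple $c$ is a \emph{code} for a definable set $X$ if, for some
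formula $\varphi(x,y)$ without parameters, $c$ is the unique tuple such that
$\varphi(x,c)$ defines $X$. An automorphism then stabilizes $X$ if and only if
it fixes $c$. In a sufficiently saturated and strongly homogeneous model, this
last property characterizes codes. A theory \emph{eliminates imaginaries} in a
collection of sorts if every definable set, in every model, has a code in those
sorts. It is enough to check this in sufficiently saturated and strongly
homogeneous models.

\subsection{Valued fields}\label{SS:valued}

Let $(F,\val)$ be a valued field, with valuation ring $\OO$ and maximal ideal
$\m$. All topological notions refer to the valuation topology. The
\emph{geometric sorts} are the field sort $\VF$, the value group $\vg$, the
residue field $\rf$ and, for $n\geq1$, the set $\latt_n$ of lattices
$s=g\OO^n$ with $g\in\GL_n(F)$ and the disjoint union $\tor_n$ of the quotients
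$s/\m s$ for $s\in\latt_n$.

Each sort other than $\VF$ is the quotient of an open subset of some $F^d$ by an
equivalence relation with open classes:
\[
\begin{array}{c|c|c}
\text{sort}&\text{representatives}&\text{class}\\ \hline
\vg & t\in F^\times & t\OO^\times\\
\rf & a\in\OO & a+\m\\
\latt_n & g\in\GL_n(F) & g\GL_n(\OO)\\
\tor_n & (g,u)\text{ with }g\in\GL_n(F),\ u\in g\OO^n
       & g\GL_n(\OO)\times(u+\m\cdot g\OO^n)
\end{array}
\]
In each row, the set of representatives and the equivalence relation are defined
by quantifier-free formulas, in the language of rings with the relation
$\val(x)\leq\val(y)$, that do not depend on $F$. The further symbols of the
geometric language of \cite{HHM} are $\emptyset$-definable from the valued
field, so they will play no role.

\begin{fact}[{\cite[Theorem 3.4.10]{HHM}}]\label{F:ACVF}
The theory $\ACVF$ eliminates imaginaries in the geometric sorts.
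\end{fact}

\subsection{Separably closed valued fields}

From now on, $K$ is a separably closed non-trivially valued field of
characteristic $p$ with $[K:K_p]=p^e$, and $L$ is its algebraic closure. As
$L/K$ is purely inseparable, the valuation extends uniquely to $L$, the group
$\val(K^\times)$ is cofinal in $\val(L^\times)$, and every automorphism of the
valued field $K$ extends uniquely to an automorphism of the valued field $L$. We
always regard $L$ as a model of $\ACVF$, with no further structure.

A subset of $L^d$ is \emph{semi-algebraic} if it is a Boolean combination of
sets of the form $\{x\mid \val(f(x))\leq\val(g(x))\}$ with $f,g\in K[x]$. Sets of
this form are closed, and they include the zero sets of polynomials (take $f=0$).

The next lemma is well known; see \cite[Lemma 5.2.5]{HonPhD}.

\begin{lemma}\label{L:dense}
For every $q$, the field $K_q$ is dense in $L$.
\end{lemma}

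\begin{proof}
The map $x\mapsto x^q$ is a homeomorphism of $L$, so it suffices to show that
$K$ is dense. Let $a\in L$ and let $r>1$ be a power of $p$ with $a^r\in K$. For
$\varepsilon\in K^\times$ with $\val(\varepsilon)\geq0$, the separable polynomial
$x^r-\varepsilon x-a^r$ has a root $c\in K$, and $(c-a)^r=\varepsilon c$. Put
$\gamma=\min(0,\val(a))$. If $\val(c)<\gamma$, then
$\val((c-a)^r)=r\val(c)<\val(\varepsilon c)$, which is absurd. Hence
$r\val(c-a)\geq\val(\varepsilon)+\gamma$, and this is as large as we wish for a
suitable $\varepsilon$.
\end{proof}

\begin{corollary}\label{C:sorts}
The fields $K$ and $L$ have the same points in every geometric sort other than
$\VF$.
\end{corollary}

\begin{proof}
The natural map from the points of $K$ to those of $L$ is injective, since the
equivalence relations of Section~\ref{SS:valued} are quantifier-free. It is
surjective, since their classes are open and $K$ is dense in $L$.
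\end{proof}

Let $b=(b_1,\dots,b_e)$ be a \emph{$p$-basis} of $K$ and put
$I_q=\{0,\dots,q-1\}^e$. Thus, for every $q$, the monomials $b^\mu$ with
$\mu\in I_q$ form a basis of $K$ over $K_q$, and each $x\in K$ can be written
uniquely as
\[
x=\sum_{\mu\in I_q}\lambda_{q,\mu}(x)^q\,b^\mu,\qquad \lambda_{q,\mu}(x)\in K.
\]
We denote by $\xi_q(x)=(\lambda_{q,\mu}(x)^q)_{\mu\in I_q}$ the tuple of
coordinates of $x$ in this basis, and we apply $\xi_q$ to tuples componentwise.
Note that
\begin{equation}\label{E:powers}
\xi_q(x)=(x,0,\dots,0)\quad\text{for }x\in K_q.
\end{equation}
The $\lambda_{p,\rho}$, for $\rho\in I_p$, are the \emph{$\lambda$-functions}.
The theory of valued fields $K$ as above, with constants for a $p$-basis and
symbols for its $\lambda$-functions, is $\SCVF_{p,e}$.

\begin{fact}[Hong \cite{Hon}]\label{F:QE}
The theory $\SCVF_{p,e}$ eliminates quantifiers in the one-sorted language of
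rings expanded by the relation $\val(x)\leq\val(y)$, the constants
$b_1,\dots,b_e$ and the $\lambda$-functions.
\end{fact}

We use this through the following standard consequence, a form of the
$\lambda$-resolutions of \cite[Section 5.2]{HonPhD}.

\begin{lemma}\label{L:resolution}
If $X\subseteq K^n$ is definable in the valued field $K$, then $X=\xi_q^{-1}(Y)$
for some $q$ and some semi-algebraic set $Y\subseteq L^{nq^e}$.
\end{lemma}

\begin{proof}
Let $A_q$ be the ring of functions $K^n\to K$ that are polynomials over $K$ in
the $\lambda_{q,\mu}(x_j)$. Since
\[
\lambda_{q,\mu}(x_j)=\sum_{\rho\in I_p}\lambda_{pq,\,\mu+q\rho}(x_j)^p\,b^\rho,
\]
any $f\in A_q$ can be written as $\sum_\alpha c_\alpha(z^\alpha)^p$, where
$c_\alpha\in K$ and $z$ is the tuple of all the $\lambda_{pq,\mu}(x_j)$. So
$A_{pq}$ contains both $f$ and
$\lambda_{p,\rho}\circ f=\sum_\alpha\lambda_{p,\rho}(c_\alpha)z^\alpha$. As $A_1$
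contains the constants and the variables, every term with parameters lies in
$A_q$ for all large $q$. By Fact~\ref{F:QE}, $X$ is therefore a Boolean
combination of conditions $\val(f)\leq\val(g)$ with $f,g\in A_q$, for a single
$q$. Such a condition is equivalent to $\val(f^q)\leq\val(g^q)$, and $f^q$ and
$g^q$ are polynomials in $\xi_q(x)$.
\end{proof}

\subsection{Hasse derivations}

A \emph{Hasse derivation} on $K$ is a sequence $(D_n)_{n\geq0}$ of maps $K\to K$
such that $D_0$ is the identity, $x\mapsto\sum_nD_n(x)t^n$ is a ring homomorphism
$K\to K[[t]]$, and $D_m\circ D_n=\binom{m+n}{n}D_{m+n}$. The models of
$\SCVH_{p,e}$ are the valued fields $K$ as above equipped with $e$ commuting
Hasse derivations $(D_{i,n})_{n\geq0}$, $1\leq i\leq e$, such that $K_p$ is the
common kernel of $D_{1,1},\dots,D_{e,1}$. A $p$-basis $b$ is \emph{canonical} if
$D_{i,1}(b_i)=1$ for all $i$, and $D_{i,n}(b_j)=0$ for all other $i$, $j$ and
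$n>0$.

\begin{fact}[Ziegler {\cite[Corollary 4.2]{Zie}}, see also
{\cite[Theorem 1]{ZieNote}}]\label{F:canonical}
Every $\omega$-saturated model of $\SCVH_{p,e}$ has a canonical $p$-basis.
\end{fact}

This is a statement about the underlying field with derivations; the valuation
is irrelevant to it.

\begin{lemma}\label{L:prolong}
Let $K$ be an $\omega$-saturated model of $\SCVF_{p,e}$ or of $\SCVH_{p,e}$, and
let $X\subseteq K^n$ be definable. Then $X$ is definable in the underlying valued
field, and $X=\delta^{-1}(Y)$ for some $\emptyset$-definable map
$\delta:K^n\to K^N$ and some semi-algebraic set $Y\subseteq L^N$.
\end{lemma}

\begin{proof}
In $\SCVF_{p,e}$, the $\lambda$-functions are definable in the field from $b$,
and we may take $\delta=\xi_q$ by Lemma~\ref{L:resolution}.

In $\SCVH_{p,e}$, choose $b$ canonical. The homomorphism
$x\mapsto\sum_kD_{i,k}(x)t^k$ maps $K_q$ into $K[[t^q]]$, so $D_{i,k}$ is
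$K_q$-linear for $k<q$. The same homomorphism sends $b_i$ to $b_i+t$ and fixes
the other $b_j$. Hence, for $\nu\in I_q$, the operator
$D_\nu=D_{1,\nu_1}\circ\dots\circ D_{e,\nu_e}$ is given by
\[
D_\nu(x)=\sum_{\mu\in I_q,\ \mu\geq\nu}\binom{\mu}{\nu}\,b^{\mu-\nu}\,
\lambda_{q,\mu}(x)^q,
\]
in multi-index notation. So the derivations are definable in the field from $b$,
which proves the first assertion, and Lemma~\ref{L:resolution} gives
$X=\xi_q^{-1}(Y_0)$ for some $q$ and some semi-algebraic $Y_0$. Let
$\delta(x)=(D_\nu(x_j))_{\nu\in I_q,\,1\leq j\leq n}$. This map is
$\emptyset$-definable, and the formula above shows that $\delta=M\xi_q$ for a
unitriangular matrix $M$ over $K$. We take $Y=MY_0$.
\end{proof}

\section{Imaginaries and balls}\label{S:balls}

In this section, $K$ is a sufficiently saturated and strongly homogeneous model
of $\SCVF_{p,e}$ or of $\SCVH_{p,e}$, and $\OO$ is the valuation ring of its
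algebraic closure $L$.

\subsection{The balls that meet a definable set}

\begin{definition}
The \emph{thickening} of a set $W\subseteq K^N$ is
\[
W^\sharp=\{(a,t)\in L^N\times L^\times\mid (a+t\OO^N)\cap W\neq\emptyset\}.
\]
\end{definition}

The closure of $W$ in $L^N$ is the set of $a$ such that $(a,t)\in W^\sharp$ for
all $t\in L^\times$. It is thus determined by $W^\sharp$.

\begin{proposition}\label{P:balls}
If $W\subseteq K^N$ is definable in $K$, then $W^\sharp$ is definable in $L$.
\end{proposition}

\begin{proof}
Put $d=N+1$ and $U=L^N\times L^\times$. The ball $a+t\OO^N$ does not change when
$a$ moves inside it and $t$ moves inside $t\OO^\times$. So $W^\sharp$ is both
open and closed in $U$.

The set $W^\sharp\cap K^d$ is defined in $K$ by the formula
\[
t\neq0\ \wedge\ \exists w\in W\ \bigwedge_{j\leq N}\val(w_j-a_j)\geq\val(t).
\]
By Lemmas~\ref{L:prolong} and~\ref{L:resolution}, it is of the form
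$\xi_q^{-1}(Y)$ with $Y$ semi-algebraic. In view of \eqref{E:powers}, setting the
appropriate variables to $0$ in a description of $Y$ yields a semi-algebraic set
$Y'\subseteq L^d$ such that
\[
Y'\cap(K_q)^d=W^\sharp\cap(K_q)^d.
\]

Let $h$ be the product of the non-zero polynomials in a description of $Y'$, and
let $U'=\{u\in U\mid h(u)\neq0\}$. This set is open, and it is dense in $U$
because a non-zero polynomial cannot vanish on a product of infinite sets. On
$U'$, the valuation of each polynomial in the description of $Y'$ is locally
constant. So the characteristic functions of $Y'$ and $W^\sharp$ are both locally
constant on $U'$. They agree on $U'\cap(K_q)^d$, which is dense in $U'$ by
Lemma~\ref{L:dense}. Hence $W^\sharp\cap U'=Y'\cap U'$.

Since $W^\sharp$ is open and closed in $U$ and $U'$ is dense, $W^\sharp$ is the
closure of $Y'\cap U'$ in $U$. This closure is definable in $L$.
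\end{proof}

\subsection{Iterated frontiers}

We include a proof of the following classical lemma of general topology.

\begin{lemma}\label{L:frontier}
Let $\Omega$ be a topological space and let $W\subseteq\Omega$ be a Boolean
combination of closed sets $F_1,\dots,F_r$. Put $W_0=W$ and, for $i\geq0$, let
$C_i$ be the closure of $W_i$ in $\Omega$ and $W_{i+1}=C_i\setminus W_i$. Then
\[
W=C_0\setminus(C_1\setminus(\cdots\setminus C_r)).
\]
\end{lemma}

\begin{proof}
We have $W_i=C_i\setminus W_{i+1}$, so it suffices to show that
$W_{r+1}=\emptyset$. Since $C_{i+1}\subseteq C_i$, we get
$W_{i+2}=C_{i+1}\setminus W_{i+1}\subseteq W_i$. Thus $W_i$ is contained in $W$
for even $i$, and is disjoint from $W$ for odd $i$.

For $x\in\Omega$, let $J(x)=\{j\mid x\in F_j\}$. Whether $x\in W$ depends only on
$J(x)$. Let $x\in W_{i+1}$. The complement of $\bigcup_{j\notin J(x)}F_j$ is a
neighbourhood of $x$, so it contains some $y\in W_i$, and then
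$J(y)\subseteq J(x)$. The inclusion is strict, as exactly one of $x$ and $y$ lies
in $W$. By induction, $|J(x)|\geq i$ for all $x\in W_i$. Hence $W_{r+1}$ is empty.
\end{proof}

\subsection{Elimination of imaginaries}

\begin{theorem}\label{T:EI}
The theories $\SCVF_{p,e}$ and $\SCVH_{p,e}$ eliminate imaginaries in the
geometric sorts.
\end{theorem}

\begin{proof}
Let $X$ be a definable set in $K$. Every product of geometric sorts is the image
of a $\emptyset$-definable subset of some $K^n$ under a $\emptyset$-definable
map. Replacing $X$ by its preimage, we may assume that $X\subseteq K^n$.

Write $X=\delta^{-1}(Y)$ as in Lemma~\ref{L:prolong}. Let $\Omega=\delta(K^n)$,
a $\emptyset$-definable subset of $K^N$, with the topology induced from $L^N$.
The set $W=\delta(X)=Y\cap\Omega$ is a Boolean combination of closed subsets of
$\Omega$. Let $r$, $W_i$ and $C_i$ be as in Lemma~\ref{L:frontier}. The $W_i$ are
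definable in $K$, because the topology of $\Omega$ is also the one induced by the
valuation topology of $K$. By Proposition~\ref{P:balls}, the sets
$W_0^\sharp,\dots,W_r^\sharp$ are definable in $L$.

By Fact~\ref{F:ACVF}, each $W_i^\sharp$ has a code in the geometric sorts of $L$.
Let $c$ be the concatenation of these codes. Raising the field coordinates of $c$
to a large power of $p$ does not change the automorphisms of $L$ that fix $c$,
and puts these coordinates in $K$. By Corollary~\ref{C:sorts}, we may then regard
$c$ as a tuple from the geometric sorts of $K$.

Let $\sigma$ be an automorphism of $K$, in the language under consideration, and
extend it to the valued field $L$. It commutes with $\delta$, and it acts on
$L^N$ as a homeomorphism that stabilizes $\Omega$. If $\sigma$ stabilizes $X$,
then it stabilizes $W$, hence each $W_i$, hence each $W_i^\sharp$, and so it
fixes $c$. Conversely, if $\sigma$ fixes $c$, then for each $i\leq r$ it
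stabilizes $W_i^\sharp$, and therefore also
\[
C_i=\{a\in\Omega\mid (a,t)\in W_i^\sharp\text{ for all }t\in L^\times\}.
\]
By Lemma~\ref{L:frontier}, it stabilizes $W$, and hence $X=\delta^{-1}(W)$. Thus
$c$ is a code for $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CP}
P.~Cubides Kovacsics and F.~Point,
\emph{Topological fields with a generic derivation},
Ann. Pure Appl. Logic \textbf{174} (2023); arXiv:1912.07912.

\bibitem{DM}
R.~Dougherty and C.~Miller,
\emph{Definable Boolean combinations of open sets are Boolean combinations of
open definable sets},
Illinois J. Math. \textbf{45} (2001), 1347--1350.

\bibitem{FK}
A.~Fornasiero and E.~Kaplan,
\emph{Generic derivations on o-minimal structures},
J. Math. Log. \textbf{21} (2021); arXiv:1905.07298.

\bibitem{HHM}
D.~Haskell, E.~Hrushovski and D.~Macpherson,
\emph{Definable sets in algebraically closed valued fields: elimination of
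imaginaries},
J. Reine Angew. Math. \textbf{597} (2006), 175--236.

\bibitem{HKR}
M.~Hils, M.~Kamensky and S.~Rideau,
\emph{Imaginaries in separably closed valued fields},
Proc. London Math. Soc. (3) \textbf{116} (2018), 1457--1488; arXiv:1612.02142.

\bibitem{HonPhD}
J.~Hong,
\emph{Immediate expansions by valuation of fields},
Ph.D. thesis, McMaster University, 2013.

\bibitem{Hon}
J.~Hong,
\emph{Separably closed valued fields: quantifier elimination},
J. Symb. Log. \textbf{81} (2016), 887--900.

\bibitem{HMR}
E.~Hrushovski, B.~Martin and S.~Rideau,
\emph{Definable equivalence relations and zeta functions of groups},
with an appendix by R.~Cluckers,
J. Eur. Math. Soc. \textbf{20} (2018), 2467--2537.

\bibitem{Jun}
M.~Junker,
\emph{Difference normal forms in topology and propositional logic},
preprint, 2009.

\bibitem{Mel}
T.~Mellor,
\emph{Imaginaries in real closed valued fields},
Ann. Pure Appl. Logic \textbf{139} (2006), 230--279.

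\bibitem{Poi}
F.~Point,
\emph{Ensembles d\'efinissables dans les corps ordonn\'es diff\'erentiellement
clos},
C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 929--933.

\bibitem{Rid}
S.~Rideau,
\emph{Imaginaries and invariant types in existentially closed valued
differential fields},
J. Reine Angew. Math. \textbf{750} (2019), 157--196.

\bibitem{Zie}
M.~Ziegler,
\emph{Separably closed fields with Hasse derivations},
J. Symbolic Logic \textbf{68} (2003), 311--318.

\bibitem{ZieNote}
M.~Ziegler,
\emph{Canonical $p$-bases},
note, University of Freiburg, 2003.

\end{thebibliography}

\end{document}
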